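\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\scri}{\mathscr I^+}
\newcommand{\Mink}{\mathbb M^4}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Ball}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathfrak B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
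\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\Hr}{H_{\mathrm{rad}}}
\newcommand{\tE}{\widetilde E}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{BMS symmetry and energy flux at future null infinity\\ for massive and interacting quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On four-dimensional Minkowski spacetime we consider an arbitrary quantum field theory in its vacuum representation, described by an additive, Poincar\'e covariant net of von Neumann algebras. As its observables at future null infinity $\scri$ we take the operators which commute with some forward light cone. We prove that the Bondi--Metzner--Sachs group acts geometrically on this boundary algebra if and only if the time-slice axiom holds for the interior of a hyperboloid in the forward light cone. No perturbative expansion, cut-off, conformal symmetry or particle interpretation is needed. The supertranslations are generated by commuting self-adjoint boundary observables $E(f)$, $f\in C(\Sph)$, which are positive for $f\geq0$. These act on the full Hilbert space, also in the presence of massive matter, and they obey a balance law of Bondi type: the total momentum is the sum of the radiated momentum and of a future-directed remainder at timelike infinity. Finally, we consider theories with a stress-energy tensor subject to a large-scale energy condition. We prove that the late-time angular distribution of the energy converges to $E$ on purely radiative states, which in a conformal theory span the whole Hilbert space. In the other states the discrepancy is at most the energy left at timelike infinity.

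\medskip
\noindent{\bf 2020 MSC classes:} 81T05, 81T40, 46L60
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks what an interacting quantum field theory looks like when it is observed from future null infinity $\scri$. On four-dimensional Minkowski spacetime we address three questions. Does the theory induce an algebra of observables at $\scri$ on which the Bondi--Metzner--Sachs (BMS) group acts? What becomes of this structure in the presence of massive matter, which does not reach $\scri$? Does the stress-energy tensor have a limit at $\scri$, and does this limit generate the symmetry? We look for answers which involve neither perturbation theory nor an infrared cut-off.

For the free massless scalar field, the bulk algebra embeds into a BMS covariant algebra of radiation data, and the vacuum is the pull-back of a BMS invariant state \cite{DMP}. The modular theory of the cuts of $\scri$ is also known in this case \cite{DMMR}. Costeri, Dappiaggi and Ferrari \cite{CDF} have recently extended the correspondence by treating a mass or a self-interaction as a perturbation with a spacetime cut-off. For a mass term they find that the projection tends to zero when the cut-off is removed globally, while the time-slice axiom yields a non-trivial projection which depends on a switching function. For a quartic interaction they project observables as formal power series at fixed cut-off, and they compute the first order for the stress-energy tensor. This leaves open whether the theory without cut-off has a boundary counterpart with BMS symmetry.

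There are strong indications from conformal field theory that it should. There the integrals of the stress-energy tensor along the generators of $\scri$ are the energy flow operators of Hofman and Maldacena \cite{HM}. C\'ordova and Shao \cite{CS} derived the BMS commutation relations for such light-ray operators from a closure hypothesis, and their commutativity in distinct directions was established at the level of correlation functions in \cite{KKSZ}. Casini, Test\'e and Torroba \cite{CTT} argued that half-sided modular inclusions generate position-dependent translations along a null plane and, in conformal theories, along a light cone. For free fields this was proved in \cite{MTW}. Cuts of null planes have also been used recently to study light cones in scale invariant theories, see the exposition \cite{Nak}. In these works, the passage from a null plane to a light cone or to $\scri$ rests on conformal or scale symmetry. Without such a symmetry, the main rigorous tool has been Buchholz's collision theory \cite{Buc77}, which presupposes massless particles. The convergence of late-time averages of local densities, which go back to Araki and Haag \cite{AH}, is likewise classically proved on scattering states of particles.

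We start instead from a characterization of radiation due to Buchholz \cite{Buc77,Buc82}, see also \cite{BuRo} and, for perturbative gravity, \cite{CPST}. Whatever has reached $\scri$ before a forward light cone does can no longer be observed inside that cone. Accordingly, we define the boundary algebra as the union of the commutants of the algebras of forward light cones. This makes sense in every theory, whether or not its fields have a limit at $\scri$.

Our first result, Theorem \ref{Thm: BMS}, states that the BMS group acts geometrically on this algebra if and only if the algebra of a forward light cone is generated by the interior of one hyperboloid. This condition is a single instance of the time-slice axiom. The action preserves the vacuum, it has positive energy, and these properties make it unique. We take from \cite{CTT} the idea of producing supertranslations from the half-sided modular inclusions of Borchers and Wiesbrock \cite{Bor92,Wie,AZ}; see \cite{Koot} for the relative position of several such inclusions. Here we apply it to finite unions of light cones, on the subspace generated by the radiation, where no geometric modular action has to be assumed. The generators turn out to be additive under Minkowski sums. They therefore define an operator-valued measure on the ball of velocities, and the time-slice axiom says exactly that this measure is carried by the celestial sphere.

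Our second result, Theorem \ref{Thm: flux}, concerns massive matter. In its presence the subspace generated by the radiation is proper. Moreover, because of infrared clouds, the other states need not be normal with respect to the vacuum representation of the boundary algebra. We prove that the supertranslations are nevertheless implemented on the full Hilbert space. Their generators $E(f)$ are commuting, self-adjoint boundary observables, positive for $f\geq0$. The total momentum splits into the radiated part and a future-directed part which is observable at timelike infinity. For photons, a splitting of the momentum of this kind goes back to \cite{FMS}.

Our third result, Theorem \ref{Thm: SET}, identifies $E$ with the projection of the stress-energy tensor. We assume that the energy in a macroscopic region is asymptotically non-negative and dominated by the Hamiltonian. On purely radiative states the distribution of the energy in $\mathbf x/t$ then converges as $t\to\infty$. The limit is carried by the unit sphere and it equals $E$. In particular, in a conformal theory the energy flow operators exist as limits of the stress-energy tensor, they are essentially self-adjoint, they commute strongly, and they integrate to a unitary representation of the BMS group.

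These results are model independent and they concern Minkowski spacetime only. We do not construct an interacting model, and we do not treat curved backgrounds. Huygens' principle is not used in the proofs, which hold with obvious changes in every dimension $d\geq3$.

\paragraph*{Synopsis --} Section \ref{Sec: prelim} introduces the geometry, the boundary algebra and the results which we quote. Section \ref{Sec: BMS} constructs the supertranslations and relates them to the time-slice axiom. Section \ref{Sec: flux} extends their generators to the full Hilbert space and discusses massive, conformal and free theories. Section \ref{Sec: SET} is devoted to the stress-energy tensor.

\section{Geometric and operator-algebraic preliminaries}\label{Sec: prelim}

Spaces of continuous functions are real. Self-adjoint operators are said to commute if their spectral projections do. Sums of commuting operators and inequalities between them refer to the joint spectral calculus.

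\subsection{Cuts of null infinity and the BMS group}

Let $V\subset\Mink$ be the open forward light cone, and let $\Ball\subset\RR^3$ be the closed unit ball, with boundary $\Sph$. We identify $t\in\RR$ with the point $(t,\mathbf 0)$. For $x=(x^0,\mathbf x)$ set
\[
\ell_x(v)\doteq x^0-\mathbf x\cdot v,\qquad v\in\Ball .
\]
This identifies $\Mink$ with the affine functions on $\Ball$, and $\overline V$ with the non-negative ones. In a Bondi frame $\scri\simeq\RR_u\times\Sph$, the light cone with apex $x$ meets $\scri$ along the cut $u=\ell_x(n)$. To an arbitrary cut $u=f(n)$, $f\in C(\Sph)$, we associate the open region
\[
\cO_f\doteq\{x\in\Mink\,:\,\ell_x>f\text{ on }\Sph\}.
\]
It consists of the points whose signals reach $\scri$ only after the cut. In particular $\cO_{\ell_x}=x+V$.

A transformation $\Lambda\in SO(3,1)^\uparrow$ acts on $C(\Sph)$ by $(\Lambda f)(n)=\kappa f(n')$, where $\Lambda^{-1}(1,n)=\kappa\,(1,n')$. One has $\Lambda\ell_x=\ell_{\Lambda x}$ and $\Lambda\cO_f=\cO_{\Lambda f}$. The {\bf BMS group}, here with continuous supertranslations, is
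\[
G_{\mathrm{BMS}}\doteq C(\Sph)\rtimes SO(3,1)^\uparrow .
\]
It acts on cuts by $(f,\Lambda)g=f+\Lambda g$, and it contains the Poincar\'e group through $x\mapsto\ell_x$.

For a concave $F\in C(\Ball)$ we also put $\cO[F]\doteq\{x:\ell_x>F\text{ on }\Ball\}$. For instance, $m(v)\doteq\sqrt{1-|v|^2}$ gives the interior of the unit hyperboloid,
\[
\mathcal N\doteq\{x\in V\,:\,(x^0)^2-|\mathbf x|^2>1\}=\cO[m].
\]

\begin{lemma}\label{Lem: envelope}
For $f\in C(\Sph)$, the function $\widehat f\doteq\inf_{x\in\cO_f}\ell_x$ is a continuous, concave extension of $f$ to $\Ball$, and $\cO_f=\cO[\widehat f\,]$.
\end{lemma}

\begin{proof}
Given $n_0\in\Sph$ and $\epsilon>0$, there is $C$ such that $|f(n)-f(n_0)|<\epsilon+C(1-n_0\cdot n)$ on $\Sph$. An inequality between affine functions extends from $\Sph$ to $\Ball$. Hence $|\widehat f(v)-f(n_0)|\leq\epsilon+C(1-n_0\cdot v)$ on $\Ball$. Thus $\widehat f$ is continuous at $n_0$, with value $f(n_0)$. Being finite and concave, it is continuous in the interior. Lastly, $\ell_x>f$ on $\Sph$ implies $\ell_x-\epsilon\geq\widehat f$ for small $\epsilon>0$.
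\end{proof}

\subsection{The bulk theory and its boundary algebra}

The following hypotheses are in force throughout the paper.

\begin{assumption}\label{Ass: net}
To each open set $\cO\subset\Mink$ is assigned a von Neumann algebra $\cA(\cO)$ on a Hilbert space $\cH$, with these properties.
\begin{enumerate}
\item \emph{Additivity}: $\cA(\bigcup_i\cO_i)=\bigvee_i\cA(\cO_i)$.
\item \emph{Covariance}: there is a strongly continuous unitary representation $U$ of the proper orthochronous Poincar\'e group with $\Ad U(\gamma)\cA(\cO)=\cA(\gamma\cO)$.
\item \emph{Spectrum condition}: $U(x)=e^{iP(x)}$, where $P(x)=x^0H-\mathbf x\cdot\mathbf P$ is positive for $x\in\overline V$.
\item \emph{Vacuum}: there is a $U$-invariant unit vector $\Omega$ which spans $\ker H$ and is cyclic for $\cA(\Mink)$.
\end{enumerate}
\end{assumption}

The cone $V$ is a globally hyperbolic spacetime, and $\mathcal N$ is a causally convex open subset which contains one of its Cauchy hypersurfaces. The time-slice axiom, in its usual local form \cite{BFV}, therefore entails
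\begin{equation}\label{Eq: TS}
\cA(\mathcal N)=\cA(V).\tag{TS}
\end{equation}
This is the only instance of the axiom that we need. We will say explicitly when it is assumed.

For a non-empty set $X\subset\Mink$ put $R_X\doteq\cA(X+V)$, and write $R_x\doteq R_{\{x\}}$ and $R\doteq R_0$. By additivity, $R_X=\bigvee_{x\in X}R_x$. Note that $R_{\cO[F]}=\cA(\cO[F])$.

\begin{definition}
The algebra of the portion $\{u<f\}$ of $\scri$ is $\cB(f)\doteq\cA(\cO_f)'$. The {\bf boundary algebra} is the directed union
\[
\cB_0\doteq\bigcup_{f\in C(\Sph)}\cB(f)=\bigcup_{x\in\Mink}R_x' ,
\]
and $\cB$ is its weak closure. The commutant $\cB'=\bigcap_xR_x$ is the {\bf algebra at timelike infinity}. The {\bf radiation sector} is $\cH_0\doteq\overline{\cB_0\Omega}$. We denote by $e$ the projection onto $\cH_0$, and by $\pi$ the restriction of $\cB_0$ to $\cH_0$.
\end{definition}

\begin{lemma}\label{Lem: sector}
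The projection $e$ commutes with $U$ and belongs to every $R_x$, and $\pi$ is injective. The algebras $M_X\doteq eR_Xe=\pi(R_X')'$ on $\cH_0$ satisfy $M_X=\bigvee_{x\in X}M_x$. One has $M_X=M_Y$ if and only if $R_X=R_Y$. The vector $\Omega$ is cyclic for every $R_x$, and it is cyclic and separating for every $M_x$.
\end{lemma}

\begin{proof}
The first two claims follow from the Poincar\'e invariance of $\cB_0$ and from $e\in\cB'$. Since $H\geq0$, a function $t\mapsto\langle\psi,U(t)\varphi\rangle$ which vanishes on a half-line vanishes identically. If $a$ is localized in a bounded region, then $\Ad U(t)a\in R_x$ for large $t$. Hence $\Omega$ is cyclic for $R_x$ and separating for $R_x'$, so that $\pi$ is injective. If $b\in\cB_0$, then $\Ad U(-t)b\in R_x'$ for large $t$. Hence $\overline{R_x'\Omega}=\cH_0$, and $\Omega$ is cyclic and separating for $M_x$. By injectivity, $\pi(R_X')=\bigcap_{x\in X}\pi(R_x')$, and this algebra determines $R_X$.
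\end{proof}

\subsection{Half-sided translations and minimal generators}

\paragraph{Half-sided translations --} Let $M$ be a von Neumann algebra with a cyclic and separating vector $\Omega$ and modular operator $\Delta$. Write $D_M(\lambda)\doteq\Delta^{-i\log\lambda/2\pi}$ for $\lambda>0$. A \emph{half-sided translation} of $M$ is a unitary group $W(s)=e^{isQ}$ such that $Q\geq0$, $Q\Omega=0$ and $\Ad W(s)M\subset M$ for $s\geq0$.

\begin{theorem}[Borchers \cite{Bor92}; Wiesbrock \cite{Wie}, Araki--Zsid\'o \cite{AZ}]\label{Thm: BW}
\leavevmode
\begin{itemize}
\item[(a)] Every half-sided translation of $M$ satisfies $\Ad D_M(\lambda)W(s)=W(\lambda s)$.
\item[(b)] Let $N\subset M$ be a von Neumann algebra for which $\Omega$ is cyclic, with $\Ad D_M(\lambda)N\subset N$ for $\lambda\geq1$. Then $N=\Ad W(1)M$ for some half-sided translation $W$ of $M$.
\end{itemize}
\end{theorem}

For $N=\Ad W(1)M$, part (a) gives
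\begin{equation}\label{Eq: cocycle}
D_N(\lambda)=W(1)D_M(\lambda)W(-1)=W(1-\lambda)D_M(\lambda).
\end{equation}
In particular $W$ is uniquely determined by $N$.

\begin{lemma}\label{Lem: comparison}
Let $W_j(s)=e^{isQ_j}$, $j=1,2$, be commuting half-sided translations of $M$. If $\Ad W_1(1)M\subset\Ad W_2(1)M$, then $Q_1\geq Q_2$.
\end{lemma}

\begin{proof}
The group $W(s)=W_2(-s)W_1(s)$ fixes $\Omega$ and obeys the relation in Theorem \ref{Thm: BW}(a). Conjugating the inclusion $N\doteq\Ad W(1)M\subset M$ with $D_M(s)$ gives $\Ad W(s)M\subset M$ for $s>0$. Thus $\Ad D_M(\lambda)N=\Ad W(\lambda)M\subset N$ for $\lambda\geq1$. Since $W$ satisfies \eqref{Eq: cocycle}, it is the group provided by Theorem \ref{Thm: BW}(b), whose generator is positive.
\end{proof}

\paragraph{Minimal generators --} We say that a self-adjoint operator $Q$ \emph{generates} a group of automorphisms $\gamma_s$ of an algebra if $\gamma_s=\Ad e^{isQ}$ on that algebra.

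\begin{theorem}[Borchers \cite{Bor66}, Arveson \cite{Arv}; see also \cite{Bor96}]\label{Thm: BA}
Let a group of automorphisms $\gamma_s$ of a von Neumann algebra $\mathfrak N$ have a positive generator. Then it has a unique positive generator $Q^{\min}$ affiliated with $\mathfrak N$ with the following property: every positive generator $Q$ commutes with $Q^{\min}$, and $Q-Q^{\min}$ is positive and affiliated with $\mathfrak N'$.
\end{theorem}

The spectral projections of $Q^{\min}$ are constructed from the spectral subspaces of $\gamma$ in $\mathfrak N$. Hence a normal $*$-homomorphism of $\mathfrak N$ onto another von Neumann algebra maps $Q^{\min}$ to the minimal generator of the induced group.

\section{Supertranslations of the boundary algebra}\label{Sec: BMS}

In this section all operators act on the radiation sector. We write $M\doteq M_0$ and $D\doteq D_M$. For $x\in\overline V$ the group $s\mapsto U(sx)$ is a half-sided translation of every $M_y$. By Theorem \ref{Thm: BW}(a), for all $x$ and $X$,
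\begin{equation}\label{Eq: dilation}
\Ad D(\lambda)U(x)=U(\lambda x),\qquad \Ad D(\lambda)M_X=M_{\lambda X}.
\end{equation}
Thus the modular group dilates unions of light cones, even though the theory need not be scale invariant.

\subsection{The distribution of asymptotic velocities}

Let $\cX$ be the family of non-empty finite subsets of $\overline V$. For $X\in\cX$ and $\lambda\geq1$ we have $M_{\lambda X}\subset M_X\subset M$. By \eqref{Eq: dilation} and Theorem \ref{Thm: BW}, there is a unique half-sided translation $U_X(s)=e^{isP_X}$ of $M$ such that
\[
\Ad U_X(s)M=M_{sX},\qquad s>0.
\]
In particular $P_{\{x\}}=P(x)$. For any finite set $X$ we put $h_X\doteq\min_{x\in X}\ell_x\in C(\Ball)$.

\begin{lemma}\label{Lem: Minkowski}
Let $X,Y\in\cX$.
\begin{itemize}
\item[(a)] If $W$ is a half-sided translation of every $M_y$, then it commutes with $U_X$.
\item[(b)] The operators $P_X$ commute with each other and with the translations. Moreover $P_{X+Y}=P_X+P_Y$, and $P_{\lambda X}=\lambda P_X$ for $\lambda>0$.
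\item[(c)] If $h_X\geq h_Y$, then $M_X\subset M_Y$ and $P_X\geq P_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The group $W$ is a half-sided translation of both $M$ and $M_X$. By Theorem \ref{Thm: BW}(a), $D(\lambda)$ and $D_{M_X}(\lambda)$ act on it in the same way. By \eqref{Eq: cocycle}, it commutes with $U_X(1-\lambda)$ for all $\lambda>0$.

(b) By (a), $U_X$ commutes with the translations. Therefore
\[
\Ad U_X(s)M_y=M_{sX+y}\subset M_y,\qquad s>0 .
\]
Hence (a) applies to $W=U_X$, and $U_X$ commutes with $U_Y$. The product $U_X(s)U_Y(s)$ is then a half-sided translation of $M$. At $s=1$ it maps $M$ onto $\Ad U_X(1)M_Y=M_{X+Y}$, so it equals $U_{X+Y}(s)$. In the same way $U_X(\lambda s)=U_{\lambda X}(s)$.

(c) By (b), the $k$-fold sum $Y+\dots+Y$ and the dilated set $kY$ have the same generator, and hence the same algebra. Dilating by $1/k$, we find $M_z\subset M_Y$ for every rational convex combination $z$ of points of $Y$. By continuity of $U$, the same holds for all $z$ in the closed convex set $Z\doteq\conv Y+\overline V$.

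A point $x\notin Z$ is strictly separated from $Z$ by a non-zero linear functional which is bounded below on $Z$, and thus non-negative on $\overline V$. Such a functional is a positive multiple of $y\mapsto\ell_y(v)$ for some $v\in\Ball$. Hence $\ell_x(v)<h_Y(v)$. Consequently $h_X\geq h_Y$ implies $X\subset Z$ and $M_X\subset M_Y$. Lemma \ref{Lem: comparison} gives $P_X\geq P_Y$.
\end{proof}

\begin{proposition}\label{Prop: measure}
There is a linear map $F\mapsto E_0(F)$ from $C(\Ball)$ to commuting self-adjoint operators on $\cH_0$ such that $E_0(F)\geq0$ for $F\geq0$, $E_0(\ell_x)=P(x)$ and $E_0(h_X)=P_X$. For every concave $F\in C(\Ball)$,
\begin{equation}\label{Eq: concave action}
\Ad e^{iE_0(F)}M=M_{\cO[F]}.
\end{equation}
\end{proposition}

\begin{proof}
Since $h_{X+Y}=h_X+h_Y$ and $h_{\lambda X}=\lambda h_X$, the set $L\doteq\{h_X-h_Y:X,Y\in\cX\}$ is a vector space. It contains the affine functions. It is a lattice, because $\min(h_X-h_Y,0)=h_{X\cup Y}-h_Y$. By the Stone--Weierstrass theorem it is dense in $C(\Ball)$.

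By Lemma \ref{Lem: Minkowski}, the formula $E_0(h_X-h_Y)\doteq P_X-P_Y$ gives a well-defined, linear and positive map on $L$, with $E_0(1)=H$. Hence $E_0(F)=H\beta(F)$, where $\beta(F)\Omega=0$, $\|\beta(F)\|\leq\|F\|_\infty$, and $\beta(F)$ lies in the abelian von Neumann algebra generated by the groups $U_X$. We extend $\beta$, and with it $E_0$, by continuity. The unitaries $e^{iE_0(F)}$ depend strongly continuously on $F$.

After a translation, the identity $\Ad e^{iE_0(h_X)}M=M_X$ and the first conclusion of Lemma \ref{Lem: Minkowski}(c) hold for all finite sets. Let $F$ be concave. It is the infimum of the functions $\ell_x$, $x\in\cO[F]$. By compactness there are finite sets $X_k\subset\cO[F]$ such that $h_{X_k}\to F$ uniformly. Then $W_k\doteq e^{iE_0(h_{X_k})}$ tends strongly to $W\doteq e^{iE_0(F)}$. From $\Ad W_kM\subset M_{\cO[F]}$ we get $\Ad W M\subset M_{\cO[F]}$. Conversely, let $x\in\cO[F]$. For large $k$ we have $\ell_x\geq h_{X_k}$, and so $\Ad W_k^*M_x\subset M$. In the limit, $M_x\subset\Ad WM$.
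\end{proof}

One may think of $E_0$ as the distribution of the outgoing energy over the ball of velocities. It has been obtained from Assumption \ref{Ass: net} alone.

\subsection{The time-slice axiom and the BMS group}

\begin{theorem}\label{Thm: BMS}
Under Assumption \ref{Ass: net}, the following statements are equivalent.
\begin{itemize}
\item[(i)] The time-slice condition \eqref{Eq: TS} holds.
\item[(ii)] The operator $E_0(F)$ depends only on the restriction of $F$ to $\Sph$.
\item[(iii)] The group $C(\Sph)$ has an action $\alpha$ by $*$-automorphisms of $\cB_0$ such that
\[
\alpha_f\bigl(\cB(g)\bigr)=\cB(f+g),\qquad f,g\in C(\Sph).
\]
\end{itemize}
In this case there is exactly one action as in (iii) which preserves the vacuum state and for which the group $b\Omega\mapsto\alpha_{sf}(b)\Omega$ is continuous, with positive generator, whenever $f\geq0$. It is given by
\begin{equation}\label{Eq: alpha}
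\pi\circ\alpha_f=\Ad e^{iE_0(f)}\circ\pi .
\end{equation}
The maps $\alpha_f\circ\Ad U(\Lambda)$ define an action of $G_{\mathrm{BMS}}$ on $\cB_0$ which extends that of the Poincar\'e group.
\end{theorem}

\begin{proof}
We first observe that (ii) holds as soon as $E_0(F)=0$ for one function $F\geq0$ which is strictly positive in the open ball. Indeed, if $G$ vanishes on $\Sph$, then for each $\epsilon>0$ there is $C$ with $|G|\leq\epsilon+CF$. Hence $\pm E_0(G)\leq\epsilon H$. Next, if $F\geq0$ is concave, then $e^{isE_0(F)}$ is a half-sided translation of $M$ by \eqref{Eq: concave action}. By \eqref{Eq: cocycle}, $E_0(F)=0$ if and only if $\Ad e^{iE_0(F)}M=M$.

(i) $\Leftrightarrow$ (ii). By Lemma \ref{Lem: sector}, condition \eqref{Eq: TS} means $M_{\cO[m]}=M$, that is, $E_0(m)=0$. Since $m$ vanishes exactly on $\Sph$, this is equivalent to (ii).

(ii) $\Rightarrow$ (iii). We may write $E_0(f)$ for $f\in C(\Sph)$. Lemma \ref{Lem: envelope} and \eqref{Eq: concave action} give $\Ad e^{iE_0(f)}M=M_{\cO_f}$. By linearity of $E_0$ it follows that $\Ad e^{iE_0(f)}M_{\cO_g}=M_{\cO_{f+g}}$. Taking commutants and using that $\pi$ is injective, we see that \eqref{Eq: alpha} defines the required action.

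(iii) $\Rightarrow$ (ii). Apply $\alpha_f$ to the identity $\cB(-f)=\bigcap_{x\in\cO_{-f}}\cB(\ell_x)$. This gives $R'=\bigcap_{x\in\cO_{-f}}\cA(\cO_f+x)'$. Since $E_0$ commutes with the translations, we obtain
\[
M=M_{\cO_f+\cO_{-f}}=\Ad e^{iE_0(F)}M,\qquad F\doteq\widehat f+\widehat{(-f)} .
\]
The function $F$ is concave and vanishes on $\Sph$, so $F\geq0$ and $E_0(F)=0$. Now choose $f(n)=n_3^2$. Concavity along the polar axis gives $\widehat f(0)\geq1$, and concavity along an equatorial diameter gives $\widehat{(-f)}(0)\geq0$. Thus $F(v)\geq1-|v|$, and (ii) follows.

The action \eqref{Eq: alpha} preserves the vacuum and has positive generators. Let $\alpha'$ be another action with these properties, and let $f\geq0$. The group $b\Omega\mapsto\alpha'_{sf}(b)\Omega$ is a half-sided translation of $M$ which maps $M$ onto $M_{\cO_f}$ at $s=1$. Hence it equals $e^{isE_0(f)}$, and $\alpha'=\alpha$. Applying this to $\alpha'_f=\Ad U(\Lambda)^*\circ\alpha_{\Lambda f}\circ\Ad U(\Lambda)$ gives the BMS group law. Finally, $\alpha_{\ell_x}=\Ad U(x)$, because $E_0(\ell_x)=P(x)$.
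\end{proof}

\section{The energy flux in the presence of massive matter}\label{Sec: flux}

From now on we assume \eqref{Eq: TS}, and we return to the full Hilbert space. The central support of $e$ in $\cB'$ may be smaller than $1$. This is expected when the scattering of charged particles produces infrared clouds \cite{FMS,Buc82}. It is therefore not evident that $\alpha_f$ extends to $\cB$.

By Theorem \ref{Thm: BA}, the time translations of $\cB$ have a minimal generator $\Hr$, and $0\leq\Hr\leq H$. Since $\Hr\Omega=0$, it coincides with $H$ on $\cH_0$. We first show that, as far as boundary observables are concerned, every state can be imitated in the radiation sector at no additional cost in energy. The next proof uses a classical type of argument which combines locality and spectrum, see \cite{Bor96}.

\begin{lemma}\label{Lem: no gain}
Let $k=k^*\in\cB_0$. If $K\doteq\Hr-k$ is positive on $\cH_0$, then it is positive on $\cH$.
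\end{lemma}

\begin{proof}
Let $k\in R_y'$. For $t\geq0$, the Dyson series of $e^{-itK}e^{it\Hr}$ involves only the operators $\Ad U(-s)k$ with $0\leq s\leq t$, which lie in $R_y'$. Hence, for $a\in R_y$,
\[
e^{-itK}e^{it\Hr}a\Omega=a\,e^{-itK}\Omega,\qquad t\geq0 .
\]
Let $\delta>0$, and let $\psi$ lie in the spectral subspace of $K$ for $(-\infty,-\delta]$. Denote by $G_1(t)$ and $G_2(t)$, $t\in\RR$, the scalar products of $\psi$ with the left and the right side. The function $G_1$ extends to the upper half-plane with a bound $Ce^{-\delta\operatorname{Im}t}$, so its frequencies lie in $[\delta,\infty)$. The frequencies of $G_2$ lie in $(-\infty,0]$, because $\cH_0$ reduces $K$ and contains $\Omega$.

The bounded function $G_1-G_2$ vanishes on a half-line, so its Fourier transform is the boundary value of a holomorphic function. This transform vanishes on $(0,\delta)$, and hence everywhere. Thus $G_1=G_2=0$. At $t=0$ we find $\psi\perp R_y\Omega$, that is, $\psi=0$.
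\end{proof}

\begin{lemma}\label{Lem: approximation}
Let $\varphi\in\cH$ be a unit vector with $\varepsilon\doteq\|\Hr^{1/2}\varphi\|^2<\infty$. There is a net of normal states $\sigma_i$ on $B(\cH_0)$ such that $\sigma_i(\pi(b))\to\langle\varphi,b\varphi\rangle$ for all $b\in\cB_0$, and $\limsup_i\sigma_i(H)\leq\varepsilon$.
\end{lemma}

\begin{proof}
Fix self-adjoint $b_1,\dots,b_n\in\cB_0$. Consider the convex set of points $(\sigma(\pi(b_1)),\dots,\sigma(\pi(b_n)),r)\in\RR^{n+1}$, where $\sigma$ is a normal state and $r\geq\sigma(H)$. It suffices to show that its closure contains $(\langle\varphi,b_1\varphi\rangle,\dots,\langle\varphi,b_n\varphi\rangle,\varepsilon)$. Otherwise, separation yields a number $c$ and a real linear combination $k$ of $1,b_1,\dots,b_n$ such that $cr\geq\sigma(\pi(k))$ on this set, while $c\varepsilon<\langle\varphi,k\varphi\rangle$. Necessarily $c\geq0$. Increasing $c$ slightly and rescaling, we may take $c=1$. This contradicts Lemma \ref{Lem: no gain}.
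\end{proof}

\begin{theorem}\label{Thm: flux}
Let Assumption \ref{Ass: net} and \eqref{Eq: TS} hold. Then there are self-adjoint operators $E(f)$ on $\cH$, $f\in C(\Sph)$, which are affiliated with $\cB$ and have the following properties.
\begin{itemize}
\item[(a)] They depend linearly on $f$, they commute with each other and with the translations, and they restrict to $E_0(f)$ on $\cH_0$. If $f\geq0$, then $0\leq E(f)\leq\|f\|_\infty H$.
\item[(b)] The operator $E(f)$ generates $\alpha_{sf}$. In particular
\[
e^{iE(f)}\cA(\cO_g)e^{-iE(f)}=\cA(\cO_{f+g}).
\]
For $f\geq0$ it is the minimal generator on $\cB$, and this determines $E$ uniquely.
\item[(c)] The map $(f,\Lambda)\mapsto e^{iE(f)}U(\Lambda)$ is a strongly continuous unitary representation of $G_{\mathrm{BMS}}$ on $\cH$ which fixes $\Omega$.
\item[(d)] The balance law
\[
P(x)=E(\ell_x)+P_\infty(x)
\]
holds, where $P_\infty(x)$ is affiliated with the algebra at timelike infinity and is positive for $x\in\overline V$.
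\end{itemize}
\end{theorem}

\begin{proof}
Fix $\varphi$, $\varepsilon$ and $\sigma_i$ as in Lemma \ref{Lem: approximation}. Passing to a subnet, we may assume that $\sigma_i(H)\leq\varepsilon+1$ and that $\sigma_i$ converges weakly$^*$ to a state $\sigma$ on $B(\cH_0)$. Put $W(f)\doteq e^{iE_0(f)}$. Since $|e^{is}-1|^2\leq2|s|$,
\begin{equation}\label{Eq: equicontinuity}
\sigma_i\bigl(|W(f)-W(g)|^2\bigr)\leq2(\varepsilon+1)\|f-g\|_\infty .
\end{equation}
Let $(\Pi,\cK,\xi)$ be the GNS triple of $\sigma$ on the $*$-algebra spanned by the operators $\pi(b)W(g)$. We abbreviate $\Pi(\pi(b))$ to $\Pi(b)$. The representation of $\cB_0$ on $\cK_0\doteq\overline{\Pi(\cB_0)\xi}$ is unitarily equivalent to that on $\overline{\cB\varphi}$, with $\xi$ corresponding to $\varphi$.

\medskip
\textbf{Step 1: The supertranslations act continuously on $\cK$.} The space $\cK$ is spanned by the $\Pi(\cB_0)$-invariant subspaces $\Pi(W(g))\cK_0$. On each of them, $\Pi$ is equivalent to $b\mapsto\alpha_{-g}(b)|_{\overline{\cB\varphi}}$. Hence $\Pi$ is normal on every von Neumann algebra $R_x'$. For bounded $s$, the operators $\alpha_{sf}(b)$ stay in one such algebra and depend strongly continuously on $s$. By \eqref{Eq: equicontinuity}, the vector
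\[
\Pi(W(sf))\,\Pi(b)\Pi(W(g))\xi=\Pi(\alpha_{sf}(b))\,\Pi(W(g+sf))\xi
\]
is therefore continuous in $s$. Thus $\Pi(W(sf))=e^{is\tE(f)}$, with commuting generators which are linear in $f$.

\medskip
\textbf{Step 2: $\tE(f)\geq0$ for $f\geq0$, and $\|\tE(1)^{1/2}\xi\|^2\leq\varepsilon$.} Let $z=\pi(b)W(g)$, where $s\mapsto\alpha_{sf}(b)$ is norm continuous. The vectors $\Pi(z)\xi$ are total in $\cK$, as one sees by smearing $b$ in $s$ and using Step 1. By \eqref{Eq: equicontinuity}, the uniformly bounded functions
\[
s\longmapsto\sigma_i\bigl(z^*W(sf)z\bigr)=\sigma_i\bigl(z^*\pi(\alpha_{sf}(b))W(g+sf)\bigr)
\]
are equicontinuous, so they converge locally uniformly. They have non-negative frequencies, and so does their limit. Hence $\tE(f)\geq0$. For $z=1$ and $f=1$, the same argument shows that the spectral measures of $H$ in the states $\sigma_i$ converge vaguely to that of $\tE(1)$ in $\xi$. This gives the second claim.

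\medskip
\textbf{Step 3: $\cK=\cK_0$, and the generators are minimal.} Let $\mathfrak N\doteq\Pi(\cB_0)''$. For $f\geq0$, let $\tE^{\min}(f)$ be the minimal generator of $\Ad e^{is\tE(f)}$ on $\mathfrak N$. By uniqueness it is invariant under every $\Ad\Pi(W(g))$. Hence all the operators $\tE(g)$ and $\tE^{\min}(f)$ commute. If $0\leq f\leq1$, then $\tE^{\min}(f)+\tE(1-f)$ is a positive generator of the time translations of $\mathfrak N$. It therefore dominates $\tE^{\min}(1)$, which means
\begin{equation}\label{Eq: defect}
0\leq\tE(f)-\tE^{\min}(f)\leq\tE(1)-\tE^{\min}(1).
\end{equation}
The restriction of $\tE^{\min}(1)$ to $\cK_0$ corresponds to the restriction of $\Hr$ to $\overline{\cB\varphi}$, since both are minimal generators. Thus $\|\tE^{\min}(1)^{1/2}\xi\|^2=\varepsilon$. By Step 2, the right side of \eqref{Eq: defect} annihilates $\xi$, and so does the middle term. The latter is affiliated with $\mathfrak N'$, so it vanishes on $\cK_0$. It follows that $\cK_0$ is invariant under all $\Pi(W(g))$. Hence $\cK=\cK_0$, and $\tE(f)=\tE^{\min}(f)$ for every $f\geq0$.

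\medskip
\textbf{Step 4: Conclusion.} The restriction of $\cB$ to $\overline{\cB\varphi}$ is isomorphic to $z_\varphi\cB$, where $z_\varphi$ is the smallest central projection of $\cB$ which fixes $\varphi$. By Step 3, the groups $\alpha_{sf}$ have commuting generators affiliated with $z_\varphi\cB$, which are linear in $f$ and minimal for $f\geq0$. The domain of $\Hr^{1/2}$ is dense and invariant under central projections. By Zorn's lemma we can choose vectors $\varphi_j$ in it such that the projections $z_{\varphi_j}$ are orthogonal and sum to $1$. We define $E(f)$ as the direct sum of the corresponding generators. This gives (b), together with linearity and commutativity.

Since $E(1)=\Hr\leq H$, the bound in (a) holds and $E(f)\Omega=0$. Hence $e^{iE(f)}b\Omega=\alpha_f(b)\Omega=e^{iE_0(f)}b\Omega$ for $b\in\cB_0$. Uniqueness of minimal generators and Theorem \ref{Thm: BMS} give $\Ad U(x)E(f)=E(f)$ and $\Ad U(\Lambda)E(f)=E(\Lambda f)$. This completes (a) and, in view of the bound, proves (c). Finally, for $x\in\overline V$ the operator $P(x)$ is a positive generator of $\alpha_{s\ell_x}$. Hence (d) follows from Theorem \ref{Thm: BA} and linearity.
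\end{proof}

\begin{remark}
All energy correlators exist as measures, coincident directions included. Indeed, $E(f)=H\beta(f)$, where $\beta$ is a positive map into an abelian C$^*$-algebra. Each character of this algebra gives a positive measure on $\Sph$ of mass at most one. We integrate the $k$-th tensor powers of these measures against the spectral measure of $H^{k/2}\psi$. The result is a finite, positive, symmetric measure on $(\Sph)^k$ which represents $\langle\psi,E(f_1)\cdots E(f_k)\psi\rangle$ for $\psi\in\operatorname{dom}H^k$.
\end{remark}

We can now describe how much of the bulk theory is visible from $\scri$.

\begin{corollary}[Bulk-to-boundary correspondence]\label{Cor: projection}
Under the same hypotheses, the following hold.
\begin{itemize}
\item[(a)] The representation $\pi$ is irreducible. Hence $\Gamma(a)\doteq eae$ is a normal, unital, completely positive and Poincar\'e covariant map from $\cA(\Mink)$ into $\pi(\cB_0)''$. It pulls the BMS invariant boundary state back to the vacuum.
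\item[(b)] One has $E=0$ if and only if $\cA(V)=B(\cH)$. This is the case if the theory has a mass gap.
\item[(c)] If $\Omega$ is separating for $\cA(V)$, then $e=1$, $\Gamma$ is an injective $*$-homomorphism, and $P_\infty=0$. Thus $U$ itself extends to a representation of $G_{\mathrm{BMS}}$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The algebra $\pi(\cB_0)''$ contains $e^{itH}|_{\cH_0}$, and hence the projection onto its cyclic vector $\Omega$.

(b) If $E=0$, then $H$ vanishes on $\cH_0$. The same holds if there is a mass gap, because the spectrum of $H|_{\cH_0}$ is dilation invariant by \eqref{Eq: dilation}. In both cases $\cH_0=\mathbb C\Omega$, so that $\cB_0=\mathbb C1$. Conversely, if $\cB=\mathbb C1$, then all minimal generators vanish.

(c) In this case $\Omega$ is cyclic for $R'$.
\end{proof}

The irreducibility of light cone algebras in massive theories goes back to \cite{SW}. Part (b) is consistent with the vanishing adiabatic limit found in \cite{CDF}. In a local theory with massless bosons, $\cA(V)$ is reducible \cite{Buc77}, so that $E\neq0$. Part (c) applies to every local, conformally covariant theory which satisfies our hypotheses, whether it is free or not, because there $V$ is conformally equivalent to a double cone \cite{BGL}.

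\begin{example}
Consider the free massless scalar field, for which $e=1$ \cite{HL}. The modular groups of the algebras $M_X$ are second quantized, and by \eqref{Eq: cocycle} so are the operators $E_0(F)$. On the one-particle space, $F\mapsto H^{-1}E_0(F)$ is given by probability measures on $\Ball$ with barycentre $\mathbf p/|\mathbf p|\in\Sph$. These are necessarily Dirac measures. Therefore $E(f)$ is the second quantization of $|\mathbf p|\,f(\mathbf p/|\mathbf p|)$. It generates the shift $u\mapsto u+f(n)$ of the radiation data, and we recover the BMS action of \cite{DMP}.
\end{example}

\section{Projection of the stress-energy tensor}\label{Sec: SET}

So far $E$ has been defined by its action on the boundary algebra. We now show that it measures the energy which flows to $\scri$.

Let $\cD\doteq\bigcap_n\operatorname{dom}H^n$, with its Fr\'echet topology. We call a bounded operator $a$ \emph{smooth} if $t\mapsto\Ad U(t)a$ is smooth in norm. Such an operator preserves $\cD$, so its commutator with a sesquilinear form on $\cD$ is again a form on $\cD$. Smearing over short positive, respectively negative, times shows that the smooth elements are $*$-strongly dense in $R$ and in $R'$.

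\begin{assumption}\label{Ass: T}
The algebras of spacelike separated regions commute. There is a symmetric, conserved, translation covariant tensor distribution $k\mapsto T^{\mu\nu}(k)$, $k\in C_0^\infty(\Mink;\RR)$, with values in the hermitian forms on $\cD$, which has the following properties.
\begin{enumerate}
\item \emph{Affiliation}: if $\supp k\subset\cO$, then $T^{\mu\nu}(k)$ commutes with the smooth elements of $\cA(\cO)'$.
\item \emph{Charges}: let $\cO$ be bounded, let $a\in\cA(\cO)$ be smooth, and let $\chi\in C_0^\infty(\RR)$. If $k(x)=\chi(x^0)$ in a neighbourhood of the causal future and past of $\overline\cO$, then
\[
[T^{0\mu}(k),a]=\Bigl(\int\chi\Bigr)[P^\mu,a],\qquad P^0=H .
\]
\item \emph{Large-scale energy condition}: let $k\geq0$ be supported in $\{x^0>0\}$, and set $k_r(x)\doteq r^{-1}k(x/r)$. There is a constant $C_k$ such that, for all $\psi\in\cD$,
\[
0\leq\liminf_{r\to\infty}\langle\psi,T^{00}(k_r)\psi\rangle\leq\limsup_{r\to\infty}\langle\psi,T^{00}(k_r)\psi\rangle\leq C_k\langle\psi,H\psi\rangle .
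\]
\end{enumerate}
\end{assumption}

The form $T^{00}(k_r)$ is a time average of the energy in a region of size $r$. The last condition allows negative energy densities, provided that they do not survive at macroscopic scales. It does not presuppose the existence of any limit.

Fix $\chi\in C_0^\infty(0,\infty)$ with $\chi\geq0$ and $\int\chi=1$. For $F\in C_0^\infty(\RR^3;\RR)$, the reading of a calorimeter at times of order $r$ is
\[
T_r(F)\doteq\int\frac{dt}{r}\,\chi\Bigl(\frac tr\Bigr)\int d^3\mathbf x\;F\Bigl(\frac{\mathbf x}{t}\Bigr)T^{00}(t,\mathbf x).
\]
We write $H_\infty\doteq H-E(1)$ for the energy at timelike infinity.

\begin{theorem}\label{Thm: SET}
Let Assumptions \ref{Ass: net} and \ref{Ass: T} and \eqref{Eq: TS} hold. Let $F\in C_0^\infty(\RR^3;\RR)$ and $f\doteq F|_{\Sph}$. For every $\psi\in\cD\cap\cH_0$,
\[
\lim_{r\to\infty}\langle\psi,T_r(F)\psi\rangle=\langle\psi,E(f)\psi\rangle .
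\]
In a conformal theory this holds for all $\psi\in\cD$. In general, if $0\leq F\leq1$, then for every $\psi\in\cD$
\[
\langle\psi,E(f)\psi\rangle\leq\liminf_{r\to\infty}\langle\psi,T_r(F)\psi\rangle\leq\limsup_{r\to\infty}\langle\psi,T_r(F)\psi\rangle\leq\langle\psi,E(f)\psi\rangle+\langle\psi,H_\infty\psi\rangle .
\]
\end{theorem}

The difficulty is that a weak limit point of $T_r(F)$ inherits locality only in an infinitesimal form, whereas the characterization of $E$ involves unitary groups. We bridge this gap first.

\subsection{From infinitesimal to finite propagation}

Let $\cW$ be the set of operators $y:\cD\to\cD$ which have a formal adjoint $y^\dagger:\cD\to\cD$ and satisfy
\[
\langle y^\dagger\psi,a\varphi\rangle=\langle a^*\psi,y\varphi\rangle,\qquad a\in R,\quad\psi,\varphi\in\cD .
\]
Equivalently, $y$ commutes on $\cD$ with a weakly dense set of smooth elements of $R$, and then with all of them. By the closed graph theorem, every operator on $\cD$ with such a formal adjoint is continuous.

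We use the double cone theorem of Borchers and Vladimirov \cite{Bor61,Vla} in the following form. Let $\mathcal C\subset\RR^2$ be a linear image of the open positive quadrant. Let $G_\pm$ be holomorphic on the tubes $\RR^2\pm i\mathcal C$ and continuous up to $\RR^2$. If $G_+=G_-$ in a real neighbourhood of a segment $[p,q]$ with $q-p\in\mathcal C$, then $G_+=G_-$ on $(p+\mathcal C)\cap(q-\mathcal C)$.

The next lemma is a half-sided analogue of known results on spatial derivations with a positive generator, see \cite[Sec.~3.2.5]{BR}. Here the commutators are allowed to be unbounded.

\begin{lemma}\label{Lem: propagation}
Let $Q=H\beta$, where $\beta\geq0$ is bounded and commutes with $H$. Suppose that $[Q,b]\in\cW$ for every smooth $b\in R'$. Then $\Ad e^{isQ}R\subset R$ for $s\geq0$.
\end{lemma}

\begin{proof}
We may assume $\beta\leq1$.

\medskip
\textbf{Step 1: $[Q,\cW]\subset\cW$.} Let $y\in\cW$, let $a,a_1,a_2\in R$ be smooth, and put $c\doteq[Q,a]$. The Jacobi identity gives $[[Q,y],a]=[c,y]$, so that
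\begin{equation}\label{Eq: double commutator}
\langle a_1\Omega,[[Q,y],a]a_2\Omega\rangle=\langle c^\dagger a_1\Omega,a_2\,y\Omega\rangle-\langle a_1\,y^\dagger\Omega,c\,a_2\Omega\rangle .
\end{equation}
The right side depends continuously on the pair $(y\Omega,y^\dagger\Omega)\in\cH\times\cH$. By hypothesis it vanishes when $y$ is a smooth element of $R'$.

Since $e$ is a smooth element of $R$, both $y\Omega$ and $y^\dagger\Omega$ lie in $\cH_0$. The definition of $\cW$, with $\psi=\varphi=\Omega$, says that this pair belongs to the graph of the adjoint of the Tomita operator of $(M,\Omega)$. By Tomita's theory, this graph is the closure of the set of pairs $(b\Omega,b^*\Omega)$ with $b\in R'$, and smooth $b$ suffice. Hence \eqref{Eq: double commutator} vanishes for every $y\in\cW$.

The vectors $a_2\Omega$ span a dense subspace of $\cD$. Indeed, for $\eta\in C_0^\infty(0,\infty)$ they include the image of the dense set $R\Omega$ under the continuous map $\int\eta(t)U(t)\,dt:\cH\to\cD$, and these maps approximate the identity on $\cD$. Thus $[[Q,y],a]=0$ on $\cD$.

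\medskip
\textbf{Step 2: Vanishing of a commutator near a half-line.} Let $a\in R$ and $b\in R'$ be smooth, and let $\psi,\varphi$ have bounded energy. Put $Z(s,t)\doteq e^{i(sQ+tH)}$ and
\[
G_+(s,t)\doteq\langle\psi,Z(-s,-t)\,b\,Z(s,t)\,a\varphi\rangle,\qquad
G_-(s,t)\doteq\langle\psi,a\,Z(-s,-t)\,b\,Z(s,t)\varphi\rangle .
\]
We have $sQ+tH=(s+t)Q+t(H-Q)$. Hence $G_\pm$ extend holomorphically to $\RR^2\pm i\mathcal C$, where $\mathcal C\doteq\{t>0,\ s+t>0\}$. They and their derivatives are continuous on the closed tubes.

For $t\geq0$ the operator $\Ad U(-t)b$ lies in $R'$. By Step 1, its iterated commutators with $Q$ commute with $a$. Hence $\partial_s^nG_+(0,t)=\partial_s^nG_-(0,t)$ for $t\geq0$ and all $n$. The functions $\partial_s^nG_\pm(0,t)/n!$ therefore combine to one holomorphic function $g_n$ on $\mathbb C\setminus(-\infty,0]$.

Fix $0<\delta<t_0$. If $\operatorname{Im}t\neq0$, the points $(s,t)$ with $|s|<|\operatorname{Im}t|$ lie in one of the tubes. Cauchy's estimate gives $|g_n(t)|\leq C|\operatorname{Im}t|^{-n}$ for $|t-t_0|\leq\delta$, with $C$ independent of $n$. On the circle $|t-t_0|=\delta$ one has $|(t-t_0)^2-\delta^2|=2\delta|\operatorname{Im}t|$. The maximum principle, applied to $((t-t_0)^2-\delta^2)^ng_n(t)$, yields
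\[
|g_n(t)|\leq C\Bigl(\frac8{3\delta}\Bigr)^n,\qquad|t-t_0|\leq\frac\delta2 .
\]
Thus $\sum_ng_n(t)s^n$ is holomorphic on a polydisc centred at $(0,t_0)$. It agrees with $G_\pm$ where $|s|<\pm\operatorname{Im}t$, and hence on the whole intersection of the polydisc with each tube. Therefore $G_+=G_-$ in a real neighbourhood of $(0,t_0)$.

\medskip
\textbf{Step 3: Conclusion.} Since $t_0>0$ is arbitrary and $(0,1)\in\mathcal C$, the double cone theorem gives $G_+=G_-$ on $\mathcal C$. By continuity this holds also at the points $(s,0)$ with $s\geq0$. Hence $\Ad e^{-isQ}R'\subset R'$ for $s\geq0$, which is equivalent to the claim.
\end{proof}

\subsection{Identification of the late-time limit}

\begin{proof}[Proof of Theorem \ref{Thm: SET}]
Fix an ultrafilter on $[1,\infty)$ which converges to infinity. We study the limit of $T_r(F)$ along it.

\medskip
\textbf{Step 1: The limit is a translation invariant operator.} Every real test function $k$ on $\{x^0>0\}$ is a difference of non-negative ones. By the energy condition, the distributions $k\mapsto\langle\psi,T^{00}(k_r)\psi\rangle$, $r\geq1$, are pointwise bounded. They are therefore equicontinuous, by the Banach--Steinhaus theorem. Translating $\psi$ by $y$ amounts to translating $k$ by $-y/r$, so the limit is translation invariant. It follows that $T_r(F)$ converges, as a form on $\cD$, to an operator
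\[
Q(F)=H\beta(F),
\]
where $\beta(F)$ is bounded, self-adjoint and commutes with the translations. The map $Q$ is linear and positive, and $Q(F)\Omega=0$.

\medskip
\textbf{Step 2: $Q$ is a measure on $\Ball$, and $Q(\ell_x)=P(x)$.} Let $a\in\cA(\cO)$ be smooth, with $\cO$ bounded. The vectors $a\Omega$ of this kind form a core for $H$, and
\[
\langle\psi,Q(F)a\Omega\rangle=\lim_r\langle\psi,[T_r(F),a]\Omega\rangle,\qquad\psi\in\cD .
\]
On the causal future of $\overline\cO$ one has $|\mathbf x|/t\leq1+O(1/t)$. By locality, $Q(F)=0$ if $F$ vanishes near $\Ball$. By Assumption \ref{Ass: T}(2), $Q(F)=H$ if $F=1$ near $\Ball$. By positivity, $Q$ thus extends to a positive linear map on $C(\Ball)$ with $\pm Q(F)\leq\|F\|_\infty H$.

For $\eta\in C_0^\infty(\RR)$, let $c_j(\eta)\doteq[T^{00}(k),a]$, where $k(x)=x^j\eta(x^0)$ near the causal future and past of $\overline\cO$. Conservation and symmetry of $T$ give $c_j(\eta')=-(\int\eta)[P^j,a]$. Hence
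\[
c_j(\eta)=\Bigl(\int t\,\eta(t)\,dt\Bigr)[P^j,a]+\Bigl(\int\eta\Bigr)\kappa_j ,
\]
with a form $\kappa_j$ independent of $\eta$. For $\eta(t)=\chi(t/r)/(rt)$ the two integrals equal $1$ and $O(1/r)$. Thus $Q(v^j)=P^j$, and so $Q(\ell_x)=P(x)$.

\medskip
\textbf{Step 3: $Q(F)$ is half-sided for $F\geq0$.} Let $b\in R'$ and $a\in\cA(\cO)$ be smooth, with $\overline\cO$ a compact subset of $V$. Choose a smooth function $\theta$ which is supported in $V$ and equals $1$ near the causal future of $\overline\cO$. Write $T_r(F)=T^{00}(k_r)$. For large $r$ the support of $(1-\theta)k_r$ is spacelike to $\overline\cO$. Hence
\[
[T_r(F),a]=[T^{00}(\theta k_r),a],
\]
and this form commutes with $b$. In the limit, $[[Q(F),b],a]=[[Q(F),a],b]=0$. The operators $a$ are weakly dense in $R$ by additivity, so $[Q(F),b]\in\cW$. By continuity this holds for all $F\in C(\Ball)$. Lemma \ref{Lem: propagation} and translation invariance now give
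\begin{equation}\label{Eq: half-sided}
\Ad e^{isQ(F)}R_y\subset R_y,\qquad s\geq0,\quad F\geq0,\quad y\in\Mink .
\end{equation}
In particular $e^{-isQ(F)}$ maps $\cH_0=\overline{R'\Omega}$ into itself for $s\geq0$. Since $Q(F)\geq0$, it does so for all $s$. Thus $e^{isQ(F)}$ restricts to a half-sided translation of every $M_y$.

\medskip
\textbf{Step 4: $Q=E$ on $\cH_0$.} Let $X\in\cX$ and $x\in X$. Applying \eqref{Eq: half-sided} to $\ell_x-h_X\geq0$, we find $R_x\subset\Ad e^{iQ(h_X)}R$. Hence $M_X\subset\Ad e^{iQ(h_X)}M$. By Lemma \ref{Lem: Minkowski}(a) and Lemma \ref{Lem: comparison},
\[
Q(h_X)\leq P_X=E_0(h_X)\qquad\text{on }\cH_0 .
\]
For $\psi\in\cD\cap\cH_0$, consider the positive measures $\mu\doteq\langle\psi,Q(\cdot)\psi\rangle$ and $\nu\doteq\langle\psi,E_0(\cdot)\psi\rangle$ on $\Ball$. They have the same mass. Up to a constant, every continuous concave function is a uniform limit of functions $h_X$. Thus $\mu(G)\leq\nu(G)$ for all concave $G\in C(\Ball)$. By \eqref{Eq: TS} we have $\nu(m)=0$, so both measures are carried by $\Sph$. For $g\in C(\Sph)$, Lemma \ref{Lem: envelope} then gives
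\[
\mu(g)=\mu(\widehat g\,)\leq\nu(\widehat g\,)=\nu(g).
\]
Replacing $g$ by $-g$, we conclude that $\mu=\nu$.

\medskip
\textbf{Step 5: The bounds on $\cH$.} Let $0\leq F\leq1$. Applying \eqref{Eq: half-sided} to $F$ and to $1-F$ gives
\[
R_y'\subset\Ad e^{isQ(F)}R_y'\subset R_{y+s}',\qquad s\geq0 .
\]
Thus $\Ad e^{isQ(F)}$ preserves $\cB_0$. By Step 4 and the injectivity of $\pi$, it acts there as $\alpha_{sf}$. Since $E(f)$ is the minimal generator, $Q(F)\geq E(f)$. For the same reason, $H-Q(F)\geq E(1-f)$. Altogether
\[
E(f)\leq Q(F)\leq E(f)+H_\infty .
\]
The conclusions of Steps 4 and 5 do not depend on the ultrafilter, which proves the limit formula and the bounds. The conformal case follows from Corollary \ref{Cor: projection}(c).
\end{proof}

\begin{remark}
The convergence in Theorem \ref{Thm: SET} is that of matrix elements. For states with $H_\infty\psi\neq0$ we do not prove that the distribution of the remaining energy converges. That is a question about the asymptotic behaviour of the massive matter at timelike infinity, and the flux $E$ through $\scri$ does not depend on its answer.
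\end{remark}

\end{document}
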